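\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\deq}{d_{\mathrm{eq}}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[The Hofer--Zehnder conjecture with flux]{On the Hofer--Zehnder
conjecture for symplectomorphisms with arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}


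\begin{abstract}
We prove a non-Hamiltonian version of the Hofer--Zehnder conjecture in
dimension four. Namely, a strongly non-degenerate symplectic isotopy of a
closed symplectically aspherical four-manifold $M$ has either exactly
$\chi(M)$ or infinitely many contractible periodic points, whatever its flux.
The same dichotomy holds in every dimension when each periodic point has at
most four multipliers on the unit circle. We show that the finite case occurs
on $C^1$-open sets of maps. We also construct a Hamiltonian diffeomorphism of
the K3 surface with a hyperbolic fixed point which is not a limit of periodic
points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the existence of infinitely many periodic orbits for
symplectomorphisms which are isotopic to the identity but are not necessarily
Hamiltonian. Such a map need not have any periodic points. What one can expect,
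following Hofer and Zehnder \cite{HZ}, is that a single periodic point beyond
those required by topology forces infinitely many.

For the two-torus with irrational flux, this was proved in the non-degenerate
case by Ginzburg and G\"urel \cite{GG09}, who conjectured a similar statement
for all tori. Surfaces are by now well understood. In genus $g\geq 1$ the
threshold is $2g-2$ Floer-theoretically visible fixed points, and it is attained; see
\cite{ABF24,Ba,LC}. In higher dimensions, the closest results we know of are
due to Atallah, Bator\'eo and Ferreira \cite{ABF26}. They show that a
non-degenerate symplectomorphism in the identity component, on a symplectically
Calabi--Yau manifold of dimension $2n\geq 4$, has infinitely many periodic
points when the Novikov homology of its flux is non-zero in one of the degrees
$0,1,2n-1,2n$. On $\T^4$, they reach the same conclusion when the map has a
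fixed point whose mean index is an even integer.

We establish the full dichotomy for strongly non-degenerate maps of all closed
symplectically aspherical four-manifolds. There is no condition on the flux,
the fundamental group or the indices.

Two difficulties have to be overcome. First, the index argument of
\cite{GG09,SZ92} breaks down in dimension four. Indeed, two fixed points can
have the same mean index while their Conley--Zehnder indices differ by one for
every iterate, so that degrees alone allow them to cancel in Floer homology
forever. Second, Shelukhin's approach to the Hofer--Zehnder conjecture
\cite{Sh} rests on an upper bound for the lengths of the bars in the Floer
barcodes of the iterates. For non-zero flux on a general manifold we know of no
such bound.

Our proof makes no use of the lengths of bars. We show that the direction of
the differential between the cancelling orbits must be reversed in passing from
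a suitable period $k$ to a multiple $kp$. The equivariant pair-of-pants product
of Seidel \cite{Se} and Shelukhin--Zhao \cite{SZh} rules this out, provided
that $\Z/p$ acts trivially on a certain filtered Floer homology group. We
obtain this triviality by working over the integers.

The method has definite limits. It does not cover degenerate maps, nor periodic
points with six or more multipliers on the unit circle. Thus the dichotomy for
general aspherical manifolds of dimension greater than four is not proved here;
see Section \ref{sec:discussion}.

\subsection{Periodic orbits of symplectomorphisms of aspherical manifolds}
Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. It is called
\emph{symplectically aspherical} if $[\omega]$ and $c_1(M)$ vanish on
$\pi_2(M)$. A one-periodic family $\theta_t$ of closed one-forms generates a
symplectic isotopy $\varphi_t$ by the rule $i_{X_t}\omega=-\theta_t$. We set
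$\varphi=\varphi_1$. The \emph{flux} of the isotopy is
$\theta=\int_0^1[\theta_t]\,dt\in H^1(M;\R)$.

A point $x$ is a \emph{contractible $k$-periodic point} if $t\mapsto
\varphi_t(x)$, $t\in[0,k]$, is a contractible loop. The eigenvalues of
$D\varphi^k_x$ are its \emph{multipliers}. We say that the isotopy is
\emph{strongly non-degenerate} if no contractible periodic point, of any
period, has $1$ as a multiplier. When $M$ is symplectically aspherical, the
Conley--Zehnder index $\mu(x)$ and the mean index $\Delta(x)$ are well defined;
see \cite{SZ92}. We normalize $\mu$ so that the zeros of a small closed Morse
one-form have indices in $[-n,n]$.

\begin{Theorem}
\label{thm:main}
Let $\varphi_t$ be a strongly non-degenerate symplectic isotopy of a closed
symplectically aspherical manifold $M^{2n}$. Assume that $\dim M\leq 4$ or,
more generally, that every contractible periodic point has at most four
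multipliers, counted with multiplicity, on the unit circle. Then one of the
following holds:
\begin{itemize}
\item[(i)] there are infinitely many contractible periodic points;
\item[(ii)] there are exactly $(-1)^n\chi(M)$ contractible periodic points, and
each of them is a contractible fixed point with $\mu=\Delta=0$.
\end{itemize}
\end{Theorem}

This theorem is proved in Section \ref{sec:pf-main}. The sum of the Novikov
Betti numbers of $\theta$ is at least $|\chi(M)|$. Hence the theorem contains
the Hofer--Zehnder statement: having more contractible fixed points than this
sum implies (i). In dimension four we obtain the following.

\begin{Corollary}
\label{cor:four}
A strongly non-degenerate symplectic isotopy of a closed symplectically
aspherical four-manifold $M$ has infinitely many contractible periodic points
as soon as it has one of the following:
\begin{itemize}
\item more than $\chi(M)$ contractible periodic points;
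\item a contractible periodic point which is not fixed;
\item a contractible periodic point with non-zero Conley--Zehnder index or
non-zero mean index.
\end{itemize}
\end{Corollary}

\begin{Example}
When $\chi(M)=0$, a single contractible periodic point is enough. This applies
to every aspherical symplectic four-manifold which fibers over the circle or
carries a free circle action, and to all symplectic nilmanifolds and
solvmanifolds of dimension four. For surface bundles with base of genus $g\geq
1$ and fiber of genus $h\geq 1$, the threshold is $(2g-2)(2h-2)$.
\end{Example}

\begin{Remark}
The results of \cite{ABF26} require only $\varphi$ itself to be non-degenerate,
and they produce simple orbits of all large prime periods. Thus they are not
contained in Theorem \ref{thm:main}. Asphericity cannot simply be dropped from
the theorem. As is noted in \cite{ABF26}, on $\Sigma\times S^2$ one can take
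the product of a map with finitely many periodic points and an irrational
rotation. The resulting fixed points have non-zero mean index.
\end{Remark}

\subsection{Symplectomorphisms with finitely many periodic orbits}
Our next result shows that case (ii) of Theorem \ref{thm:main} does occur, and
that it persists under perturbations. The construction is the
higher-dimensional counterpart of translation flows on surfaces; cf.\
\cite{Ba}.

\begin{Theorem}
\label{thm:forms}
Let $\Theta$ be a holomorphic one-form with only non-degenerate zeros on a
closed K\"ahler manifold, and let $Z$ be its zero set. Denote by $\varphi_t$
the symplectic flow generated by $\RE(e^{is}\Theta)$, where $s\in\R$.
\begin{itemize}
\item[(i)] For all but countably many $s$, the only periodic points of
$\varphi$, contractible or not, are the points of $Z$. All of them are
hyperbolic.
\item[(ii)] For every $s$, each diffeomorphism sufficiently $C^1$-close to
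$\varphi$ has exactly $|Z|$ contractible periodic points, all hyperbolic.
\end{itemize}
\end{Theorem}

In (ii), contractibility refers to the isotopy $\varphi_t$ followed by a short
path. The proof is given in Section \ref{sec:pf-forms}. In particular, the
generic existence of infinitely many contractible periodic orbits, studied in
\cite{GG09} for Hamiltonian diffeomorphisms, can fail for non-zero flux even
when the Floer--Novikov homology does not vanish.

\begin{Example}
Let $q\colon M\to A$ be the double cover of an abelian surface branched along a
smooth curve $B\in|2L|$, where $L$ is ample. Equip $M$ with a K\"ahler form in
the class $q^*c_1(L)=-c_1(M)$. Then $M$ is symplectically aspherical; cf.\
\cite{Go}. By Bertini's theorem, a generic holomorphic one-form $\Theta_0$ on
$A$ restricts to $B$ with $B^2$ simple zeros. Over these points lie exactly the
zeros of $q^*\Theta_0$, and they are non-degenerate. We obtain strongly
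non-degenerate isotopies with exactly $B^2=\chi(M)$ periodic points. Products
of curves give further examples.
\end{Example}

\begin{Example}
\label{ex:blowup}
Let $M$ be the blow-up of a two-dimensional complex torus at one point, and let
$\Theta$ be the pull-back of $dz_1$. In the two charts along the exceptional
curve, $\Theta$ equals $du$ and $d(uv)$. Hence $M$ carries a symplectomorphism
in the identity component with exactly one periodic point, and this point is
hyperbolic.
\end{Example}

\subsection{Hyperbolic fixed points of Hamiltonian diffeomorphisms}
By a theorem of Ginzburg and G\"urel \cite{GG14}, a Hamiltonian diffeomorphism
of $\CP^n$ with a hyperbolic fixed point has infinitely many periodic orbits.
Example \ref{ex:blowup} shows that this phenomenon does not extend to all
symplectomorphisms. A variant of the construction shows that, for Hamiltonian
diffeomorphisms of general closed manifolds, it has no local version.

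\begin{Theorem}
\label{thm:k3}
There exist a symplectic form on the K3 surface, an autonomous Hamiltonian $H$,
and an invariant open set $V$ containing a hyperbolic equilibrium $x$ of $H$,
such that the flow has no other equilibria, no non-constant closed orbits and
no homoclinic orbits in $V$. In particular, $x$ is the only periodic point of
the Hamiltonian diffeomorphism $\varphi_H$ in $V$.
\end{Theorem}

Products give such examples in every dimension divisible by four. Regular
energy levels without closed orbits were found by Zehnder \cite{Ze} on tori and
by Usher \cite{Us} on many other manifolds, including K3. As in \cite{Us}, we
perturb the symplectic form by a class which is non-zero on a rim torus. The
new feature is that the aperiodic region contains a critical level. The proof
is in Section \ref{sec:pf-k3}.

\section{Proofs and remarks}

\subsection{The Floer--Novikov complex}
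\label{sec:floer}
In this section $M$ is symplectically aspherical. After a homotopy of the
isotopy with fixed end points, we may assume that all forms $\theta_t$ lie in
the class $\theta$; see \cite[Lemma 2.1]{LO}. This affects neither
contractibility nor indices.

For $R=\Z$ or $\F_p$, let $\Lambda^R$ be the ring of series $\sum a_iT^{r_i}$
with $a_i\in R$, $r_i\in\R$ and $r_i\to\infty$. Denote by $\Lambda_0^R$ the
subring of series with all $r_i\geq 0$, and by $\fm\subset\Lambda^R_0$ the
ideal of series with all $r_i>0$. Let $C(k;R)$ be the free $\Lambda^R_0$-module
generated by the contractible $k$-periodic points and graded by $\mu$. The
differential $\p$ has degree $-1$. It counts Floer cylinders $w$, with the
signs given by coherent orientations \cite{FH} and with the weights $T^{E(w)}$,
where $E(w)$ is the energy. Note that $\p\equiv 0$ modulo $\fm$.

The following lemma is essentially due to L\^e and Ono \cite{LO,On}. We include
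their argument, since it is important for us to have the statement over $\Z$.

\begin{Lemma}
\label{lem:range}
The complex $C(k;\Z)\otimes\Lambda^\Z$ is homotopy equivalent to a complex of
finitely generated free modules which is concentrated in degrees $[-n,n]$ and
has Euler characteristic $(-1)^n\chi(M)$.
\end{Lemma}

\begin{proof}
For $\theta=0$ this is the standard calculation of Hamiltonian Floer homology.
Assume that $\theta\neq 0$. Let $\bar M\to M$ be the minimal covering on which
$\theta$ becomes exact, and let $\Lambda_\theta$ be the Novikov completion of
the integral group ring of its deck group. For $s>0$, consider a non-degenerate
one-periodic family $\theta'_t$ of closed forms in the class $s\theta$. Since
$\omega$ vanishes on $\pi_2(M)$, the action $\CA$ is a well-defined function on
the contractible loops in $\bar M$. The Floer complex of $\theta_t'$ is defined
over the ring $\Lambda_\theta$, which is the same for all $s>0$. For a fixed
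$s$, its homotopy type is independent of all choices, by the usual continuation
argument. The complex $C(k;\Z)\otimes\Lambda^\Z$ is obtained from the complex
for $s=k$ by extending scalars and rescaling the generators.

We claim that the homotopy type is locally constant in $s$. Fix $\theta'_t$,
and let $U\subset S^1\times M$ be a small neighborhood of the graphs of its
contractible one-periodic orbits. Choose a one-periodic family of closed forms
$\eta_t$ in the class $\theta$ which vanishes on $U$. By the Arzel\`a--Ascoli
theorem, there is $c>0$ such that $\|\dot\gamma-X'_t(\gamma)\|_{L^2}\geq 2c$
for every contractible loop $\gamma$ whose graph is not contained in $U$.
Hence, for small $|\epsilon|$, the family $\theta'_t+\epsilon\eta_t$ has the
same contractible orbits as $\theta'_t$.

Let $\rho\colon\R\to[0,1]$ be constant near $\pm\infty$. Let $w(r,t)$ be a
solution of the Floer equation for $\theta'_t+\epsilon\rho(r)\eta_t$, whose
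lift to $\bar M$ connects $\bar x$ to $\bar y$. Then
\[
E(w)=\CA(\bar x)-\CA(\bar y)-\epsilon\iint\rho(r)\,\eta_t(\p_rw)\,dt\,dr .
\]
The inner integral vanishes when the graph of $w(r,\cdot)$ lies in $U$. For all
other $r$, we have $\|\p_rw(r,\cdot)\|_{L^2}\geq c$. Thus the double integral
is at most $c^{-1}\|\eta\|_\infty E(w)$ in absolute value. For small
$|\epsilon|$, we conclude that
\[
E(w)\leq 2\big(\CA(\bar x)-\CA(\bar y)\big).
\]
The estimate is uniform in $\rho$ and in the almost complex structure, as long
as the latter stays close to a fixed one. Therefore, the continuation maps
between the two families, and the homotopies between their compositions and the
identity, are defined over $\Lambda_\theta$. This proves the claim.

Finally, for small $s$ we can use the autonomous form $s\eta$, where $\eta$ is
a Morse form in the class $\theta$. Its only one-periodic orbits are the zeros
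of $\eta$. Their indices lie in $[-n,n]$, and $\sum(-1)^\mu=(-1)^n\chi(M)$.
\end{proof}

Next, we recall what we need from equivariant Floer theory. Let $p$ be an odd
prime. Introduce variables $u$ and $\vartheta$ of degrees $-2$ and $-1$, and
set
\[
C_{\mathrm{eq}}=C(kp;\F_p)[[u]]\ \oplus\ \vartheta\, C(kp;\F_p)[[u]].
\]
We assign to $u^i\vartheta^\varepsilon$ the \emph{order} $2i+\varepsilon$.

\begin{Proposition}[Seidel \cite{Se}, Shelukhin--Zhao \cite{SZh}]
\label{prop:eq}
Assume that the isotopy is strongly non-degenerate and that every contractible
$kp$-periodic point is a contractible $k$-periodic point.
\begin{itemize}
\item[(a)] Rotation of loops by time $k$ induces a chain map $\sigma$ of
$C(kp;\Z)$, and $\sigma^p$ is homotopic to the identity over $\Lambda_0^\Z$.
Modulo $\fm$, the map $\sigma$ sends each generator to itself up to sign.
\item[(b)] There is a $u$-linear differential $\deq$ of degree $-1$ on
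$C_{\mathrm{eq}}$ such that
\[
\deq a=\p a+\ldots,\qquad
\deq(\vartheta a)=\pm\vartheta\,\p a+u\,Na+\ldots,
\]
where the dots stand for terms of higher order. On the homology of
$C(kp;\F_p)$, the map $N$ induces $\pm(1+\sigma+\dots+\sigma^{p-1})$.
\item[(c)] Let $x$ be a generator of $C(k;\F_p)$ with $\p x=0$. Then the
equivariant pair-of-pants product of $x^{\otimes p}$ is a $\deq$-cycle $z\in
C_{\mathrm{eq}}$ of degree $p\,\mu(x)-(p-1)n$. Moreover,
\[
z\equiv c\,u^j x^p \pmod{\fm}
\]
for some $j\geq 0$ and some non-zero $c\in\F_p$, where $x^p$ is the iterated
orbit.
\end{itemize}
\end{Proposition}

Part (a) is the usual invariance of the Floer complex under a change of the
almost complex structure, combined with the rotation. In \cite{SZh}, parts (b)
and (c) are established for exact symplectomorphisms and for Hamiltonian
diffeomorphisms of symplectically aspherical manifolds. A version with Novikov
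weights is used in \cite{Sh}. Let us explain why the flux plays no role.

The moduli spaces in question consist of pseudo-holomorphic sections of flat
bundles with fiber $M$, over the cylinder and over its $p$-fold branched cover.
The monodromies are powers of $\varphi^k$, and the auxiliary data are
parametrized by $S^\infty$. These spaces are defined for any symplectomorphism.
Exactness is used only to bound the energy of a section in terms of its
asymptotics. Instead, we weight a section by $T$ to the power of its symplectic
area. There are no holomorphic spheres, so the moduli spaces of bounded area
are compact up to breaking. Area is additive under breaking, and hence all
chain-level identities hold with these weights.

The product also involves a small inhomogeneous term. As there are finitely
many orbits, for degree reasons only a finite-dimensional part of $S^\infty$
contributes. By compactness, when the term is small enough, every solution
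either has area bounded from below by a fixed positive constant, or stays close
to a constant section and has area zero. Thus the product is defined over
$\Lambda_0^{\F_p}$, and its reduction modulo $\fm$ is the local product. The
local product depends only on the germ of $\varphi^k$ at $x$. Its invertibility
after inverting $u$ is the key local theorem of \cite{SZh}, and this is the
congruence in (c). No term with $\vartheta$ occurs there, because $\mu(x^p)$
and $\mu(x)$ have the same parity.

\subsection{Aspherical manifolds: Proof of Theorem \ref{thm:main}}
\label{sec:pf-main}
We start with two elementary lemmas. Below, $\{\cdot\}$ stands for the
fractional part, and characters take values in $\R/\Z$.

\begin{Lemma}
\label{lem:torus}
Let $\lambda,\alpha_1,\ldots,\alpha_r$ be non-trivial characters of a connected
torus $\Gamma$, and assume that $\alpha_i\neq\lambda$ for all $i$. Then the
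open set
\[
A=\big\{t\in\Gamma \;\big|\; 0<\{\lambda(t)\}<\{\alpha_i(t)\}
\text{ for all } i\big\}
\]
is non-empty.
\end{Lemma}

\begin{proof}
Write $\lambda=m\kappa$, where $\kappa$ is primitive and $m\geq 1$. The set
$\{\kappa=1/m\}$ is a coset of the connected subtorus $\ker\kappa$, and
$\lambda$ vanishes on it. A character which is not a multiple of $\kappa$ is
non-constant on this coset. The character $a\kappa$ takes the value $a/m$ on
it. Hence the coset contains a point $t_0$ such that $\alpha_i(t_0)\neq 0$
unless $\alpha_i=b_i\lambda$, where necessarily $b_i\in\Z\setminus\{0,1\}$.

Take $t$ close to $t_0$ with $\{\lambda(t)\}=\epsilon>0$ small. If
$\alpha_i(t_0)\neq 0$, then $\{\alpha_i(t)\}>\epsilon$. Otherwise,
$\{\alpha_i(t)\}$ equals $b_i\epsilon$ with $b_i\geq 2$, or $1-|b_i|\epsilon$
with $b_i<0$. In both cases it is greater than $\epsilon$.
\end{proof}

\begin{Lemma}
\label{lem:trivial}
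Let $\p\colon X\to Y$ be a map of finitely generated free
$\Lambda_0^\Z$-modules which becomes an isomorphism over $\Lambda^\Z$. Let
$\sigma$ be an endomorphism of $Y$ which preserves $\p X$ and is congruent to
the identity modulo $\fm$. Assume that $\sigma^p$ acts as the identity on
$Q=Y/\p X$. Then so does $\sigma$.
\end{Lemma}

\begin{proof}
The inverse of $\p$ is a matrix over $\Lambda^\Z$. Hence $T^LY\subset\p X$ for
some $L$, and $\p$ remains injective modulo $p$. It follows that $Q$ has no
$p$-torsion. Indeed, if $py=\p x$, then $x=px'$ for some $x'$, and so $y=\p
x'$.

Furthermore, $(\sigma-1)Y\subset T^\epsilon Y$ for some $\epsilon>0$. Thus
$\sigma-1$ is nilpotent on $Q$. On $Q$ we have
\[
0=\sigma^p-1=(\sigma-1)\big(p+(\sigma-1)f(\sigma)\big)
\]
for some integer polynomial $f$. The second factor is invertible on $Q[1/p]$,
and $Q$ embeds in $Q[1/p]$. Hence $\sigma=1$ on $Q$.
\end{proof}

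\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the set $P$ of all contractible periodic points is finite. We
divide the proof into four steps.

\smallskip
\emph{Step 1: Indices.} Let $x$ be a contractible fixed point with $2e$
multipliers on the unit circle. Let $e^{2\pi i\lambda_1},\ldots,e^{2\pi
i\lambda_e}$ be those of the first kind, i.e., the Krein-positive ones, listed
with multiplicity. By strong non-degeneracy, all $\lambda_j$ are irrational.
The iteration formula for the index (see \cite{Lo,SZ92}) reads
\begin{equation}
\label{eq:index}
\mu(x^k)=k\Delta(x)+\sum_{j=1}^e\big(1-2\{k\lambda_j\}\big).
\end{equation}
In particular, $\Delta(x)\equiv 2\sum\lambda_j\pmod 1$. By our assumption
$e\leq 2$, and hence
\begin{equation}
\label{eq:close}
|\mu(x^k)-k\Delta(x)|<2 .
\end{equation}

In Steps 1--3 we replace $\varphi$ by a sufficiently divisible even iterate,
keeping the notation. Then the following conditions are satisfied:
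\begin{itemize}
\item every point of $P$ is a contractible fixed point, so that $P$ is the set
of generators of $C(k;R)$ for every $k$;
\item $\Delta(x)\equiv 2\sum\lambda_j\pmod 2$ for every $x\in P$;
\item the closure $\Gamma$ of the multiples of the vector $\vec\lambda$, formed
by the angles of all points of $P$, is a connected torus.
\end{itemize}
By \eqref{eq:index} and the second condition, $\mu(x^k)\equiv e\pmod 2$ for all
$k$. Our main task is to show that no point of $P$ has $e=1$.

Arguing by contradiction, assume that such a point exists. Denote its angle by
$\lambda$ and its mean index by $\Delta$. Thus $\Delta\equiv2\lambda\pmod 2$ is
irrational. Consider all points of $P$ with mean index $\Delta$. None of them
has $e=0$. Let $P_1$ and $P_2$ be the sets of those with $e=1$ and $e=2$,
respectively. Every $x\in P_1$ has angle $\lambda$ modulo $1$, and
\[
\mu(x^k)=\nu(k):=k\Delta+1-2\{k\lambda\}.
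\]
The angles $\alpha_y$ and $\beta_y$ of a point $y\in P_2$ satisfy
$\alpha_y+\beta_y\equiv\lambda\pmod 1$. Hence, by \eqref{eq:index},
\begin{equation}
\label{eq:flip}
\mu(y^k)=
\begin{cases}
\nu(k)-1 & \text{if } \{k\alpha_y\}>\{k\lambda\},\\
\nu(k)+1 & \text{if } \{k\alpha_y\}<\{k\lambda\}.
\end{cases}
\end{equation}

\smallskip
\emph{Step 2: The choice of $p$ and $k$.} We view $\lambda$ and the $\alpha_y$
as characters of $\Gamma$. They are non-trivial, and $\alpha_y\neq\lambda$
because $\beta_y$ is irrational. Let $A\subset\Gamma$ be the open set from
Lemma \ref{lem:torus}. On $-A$, all the inequalities between $\{\lambda\}$ and
$\{\alpha_y\}$ are reversed.

Since $\Gamma$ is connected, multiplication by any sufficiently large integer
maps $-A$ onto $\Gamma$. Fix an odd prime $p$ with this property. Then the open
set of $t\in -A$ with $pt\in A$ is non-empty, and it contains $k\vec\lambda$
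for arbitrarily large $k$.

Let $\delta>0$ be smaller than $|\Delta|$ and smaller than the distance from
$\Delta$ to every other mean index of a point of $P$. We fix $k$ as above with
$k\delta>n+5$, and write $\nu=\nu(k)$ and $\nu'=\nu(kp)$. By \eqref{eq:flip},
the indices are as follows:
\[
\begin{array}{c|cc}
 & P_1 & P_2\\ \hline
\text{period } k & \nu & \nu+1\\
\text{period } kp & \nu' & \nu'-1
\end{array}
\]
By \eqref{eq:close}, the index of any other point of $P$ differs by more than
two from $\nu$ in period $k$, and from $\nu'$ in period $kp$.

It follows that $C(k;\F_p)$ has no generators of degree $\nu-1$. Thus every
$x\in P_1$ is a cycle in period $k$.

In period $kp$, let $X$ and $Y$ be the submodules of $C(kp;\Z)$ generated by
$P_1$ and $P_2$. Then $\p\colon X\to Y$ is a direct summand of the complex. The
degrees $\nu'$ and $\nu'-1$ lie outside $[-n,n]$. By Lemma \ref{lem:range},
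this map becomes an isomorphism over $\Lambda^\Z$. In particular, its reduction
$\p\colon X_p\to Y_p$ modulo $p$ is injective.

\smallskip
\emph{Step 3: The contradiction.} Consider the chain map $\sigma$ from
Proposition \ref{prop:eq}(a). Since $\p\equiv 0$ modulo $\fm$, we have
$\sigma^p\equiv 1$ modulo $\fm$. As $p$ is odd, all the signs in (a) are
positive, i.e., $\sigma\equiv 1$ modulo $\fm$. Lemma \ref{lem:trivial} now
shows that $\sigma$ acts trivially on $Q=Y/\p X$. Hence
$1+\sigma+\dots+\sigma^{p-1}$ acts as zero on $Q/pQ=Y_p/\p X_p$, which is the
homology of $C(kp;\F_p)$ in degree $\nu'-1$. By Proposition \ref{prop:eq}(b),
\begin{equation}
\label{eq:norm}
N(Y_p)\subset\p X_p .
\end{equation}

Pick $x\in P_1$, regarded as a cycle in period $k$, and let $z$ be the
equivariant cycle from Proposition \ref{prop:eq}(c). The coefficient of
$u^i\vartheta^\varepsilon$ in $z$ has index
\[
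p\nu-(p-1)n+2i+\varepsilon>kp\Delta-p(n+1).
\]
On the other hand, a point with mean index less than $\Delta$ has index less
than $kp\Delta-kp\delta+2<kp\Delta-p(n+1)$ in period $kp$. Therefore, such
points do not occur in $z$. The points with mean index greater than $\Delta$
have index greater than $\nu'$. Thus
\[
z=u^{j-1}\vartheta\, z_Y+u^jz_X+(\text{terms of order greater than } 2j),
\]
where $z_X\in X_p$, $z_Y\in Y_p$ and $\nu'=p\nu-(p-1)n+2j$. (If $j=0$, we set
$z_Y=0$.) By Proposition \ref{prop:eq}(c),
\begin{equation}
\label{eq:local}
z_X\equiv c\,x^{p}\not\equiv 0\quad\text{and}\quad z_Y\equiv 0\pmod{\fm}.
\end{equation}
The vanishing of the coefficient of $u^j$ in $\deq z$ means that
\[
\p z_X+Nz_Y=0 .
\]
By \eqref{eq:local}, we can write $z_Y=T^\epsilon y$ with $\epsilon>0$ and
$y\in Y_p$. By \eqref{eq:norm}, $Ny=\p v$ for some $v\in X_p$. Hence
$\p(z_X+T^\epsilon v)=0$. Since $\p$ is injective on $X_p$, we obtain
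$z_X=-T^\epsilon v$, which contradicts \eqref{eq:local}. Thus no point of $P$
has $e=1$.

\smallskip
\emph{Step 4: The count.} Now all generators of the complexes $C(k;\Z)$ have
even degree, and the differentials vanish. By Lemma \ref{lem:range},
$|P|=(-1)^n\chi(M)$ and $|\mu(x^k)|\leq n$ for all $x\in P$ and all $k$. Hence
all mean indices are zero.

Let us return to the original isotopy, and let $P'\subset P$ be its set of
contractible fixed points. Applying Lemma \ref{lem:range} once more, we have
\[
\sum_{x\in P'}(-1)^{\mu(x)}=(-1)^n\chi(M)=|P| .
\]
Therefore $P'=P$, and all indices $\mu(x)$ are even. The mean indices vanish by
homogeneity. Then \eqref{eq:close} gives $\mu(x)=0$.
\end{proof}

\subsection{Holomorphic one-forms: Proof of Theorem \ref{thm:forms}}
\label{sec:pf-forms}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Write $e^{is}\Theta=\alpha+i\beta$. Both real forms are closed, since $M$ is
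closed and K\"ahler. As $\beta=-\alpha\circ J$, the vector field $W$ given by
$i_W\omega=-\alpha$ is the metric dual of $\beta$. Hence
\begin{equation}
\label{eq:lyap}
\alpha(W)=0\quad\text{and}\quad\beta(W)=|\beta|^2 .
\end{equation}
At a point of $Z$, the linearization of $W$ is the Hessian of a local primitive
of $\beta$. It is symmetric and non-degenerate, and so the point is hyperbolic.

A periodic point of $\varphi$ outside $Z$ lies on a non-constant closed orbit
$\gamma$ of $W$. By \eqref{eq:lyap}, the number $e^{is}\int_\gamma\Theta$ is
non-zero and purely imaginary. The periods of $\Theta$ form a countable set.
Thus such an orbit can exist only for countably many $s$, which proves (i).

To prove (ii), let $L$ be a primitive of $\beta$ on the universal cover. Denote
by $d(z)$ the distance from $z$ to the preimage of $Z$, with $d\equiv 1$ when
$Z$ is empty. Since the zeros are non-degenerate, $|\beta|$ is comparable to
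$d$. By \eqref{eq:lyap}, the lift $\tilde\varphi$ determined by the flow
satisfies
\[
L(\tilde\varphi(z))-L(z)\geq c\,d(z)^2
\]
for some $c>0$.

Let $\psi$ be $C^1$-close to $\varphi$. By hyperbolicity, after conjugating
$\psi$ by a diffeomorphism close to the identity, we may assume that it fixes
$Z$ pointwise. These fixed points are still hyperbolic. Then the distance
between $\tilde\psi(z)$ and $\tilde\varphi(z)$ is at most $\epsilon\, d(z)$,
where $\epsilon$ is as small as we wish. On the geodesic segment joining these
points, $|dL|\leq C\,d(z)$. Hence
\[
L(\tilde\psi(z))-L(z)\geq(c-C\epsilon)\,d(z)^2 .
\]
Thus all periodic points of $\tilde\psi$ lie over $Z$. Their projections are
exactly the contractible periodic points of $\psi$.
\end{proof}

\subsection{The K3 surface: Proof of Theorem \ref{thm:k3}}
\label{sec:pf-k3}
The idea is to arrange \eqref{eq:lyap} near a level of a single-valued
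Hamiltonian. The role of $\alpha$ is played by the one-form dual to a local
circle action.

\begin{proof}[Proof of Theorem \ref{thm:k3}]
Let $\pi\colon M\to\CP^1$ be an elliptic K3 surface with a section and $24$
nodal fibers. As a Lefschetz fibration, it is the fiber sum of two rational
elliptic surfaces. Hence there is an embedded circle $\gamma$ of regular values
over which the fibration is trivial, and such that $H_2(\pi^{-1}(\gamma);\R)$
injects into $H_2(M;\R)$; see \cite[Section 3.1]{GS}.

Choose nested open annuli $U'\Subset U$ with smooth boundaries and core circle
$\gamma$, such that $U'$ contains a critical value $v$ and $\overline U$
contains no other. Let $x$ be the node over $v$, and let $a$ be its vanishing
cycle. The monodromy over $U\setminus\{v\}$ is generated by the Dehn twist
along $a$, and so it preserves $a$. Therefore, fiberwise translation along $a$
defines an action of $S^1$ on $\pi^{-1}(U)$ by biholomorphic maps; see
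\cite[Section V.9]{BHPV}. Denote its generator by $\xi$.

Up to homotopy, $\pi^{-1}(U')$ is obtained from $\pi^{-1}(\gamma)$ by attaching
a two-cell along $a$. Hence its first homology is generated by a loop $b$ in a
fiber, dual to $a$, and a lift $\ell$ of $\gamma$. The torus $F=S^1\cdot b$
represents the fiber class. Together with the rim torus $R=S^1\cdot\ell$, it
spans a two-dimensional subspace of $H_2(M;\R)$.

Let us construct the symplectic form. Fix a function $f\colon\CP^1\to[0,1]$,
supported in $U$ and equal to one near $\overline{U'}$. For a closed two-form
$\eta$ on $M$, the $S^1$-average of $\eta$ over $\pi^{-1}(U)$ has the form
$\eta+d\zeta$. Set $\eta'=\eta+d\big((f\circ\pi)\zeta\big)$. This form is
cohomologous to $\eta$, and it is invariant over $U'$.

Apply this construction to a K\"ahler form $\omega_0$. The form $\omega_0'$ is
K\"ahler away from the preimage of the support of $df$. This preimage is a
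compact union of regular fibers, and $\omega'_0$ is positive on each of them.
Hence, as in \cite{Th}, the form $\omega_1=\omega'_0+K\pi^*\omega_{FS}$ is
symplectic for large $K$. Over $U'$ it is K\"ahler and invariant. Next, choose
$\eta$ with $\int_F\eta=0$ and $\int_R\eta=1$, and set
\[
\omega=\omega_1+\epsilon\eta'.
\]
Here $\epsilon$ is small and such that $\int_R\omega$ and $\int_F\omega$ are
rationally independent.

Identify $U'$ conformally with a cylinder $\{r_-<\RE w<r_+\}/i\Z$ so that $\RE
w(v)=0$. Set $h=\RE w\circ\pi$ and $\beta=\pi^*d\IM w$. Then $dh+i\beta$ is a
holomorphic one-form on $\pi^{-1}(U')$ whose only zero is the non-degenerate
zero $x$. Let $V=\{|h|<r\}$ for a small $r>0$. Let $H=g(h)$, extended by zero
to $M$, where $g$ is compactly supported in $(r_-,r_+)$ and $g(s)=s$ on
$[-r,r]$. The set $V$ is invariant under the flow of $H$.

For $\epsilon=0$, the vector field $X_H$ on $V$ is the metric dual of $\beta$,
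as in Section \ref{sec:pf-forms}. For small $\epsilon$, it differs from that
field by at most $C|\epsilon|\,|dh|=C|\epsilon|\,|\beta|$ pointwise. Hence $x$
is a hyperbolic equilibrium, and $\beta(X_H)>0$ on $V\setminus\{x\}$.

Finally, the form $\alpha=i_\xi\omega$ is closed on $\pi^{-1}(U')$, and
$\alpha(X_H)=dH(\xi)=0$. Its periods over $b$ and $\ell$ are $\pm\int_F\omega$
and $\pm\int_R\omega$. Suppose that $\gamma'\subset V$ is a non-constant closed
orbit, or a homoclinic orbit together with $x$. Then $\int_{\gamma'}\alpha=0$.
By rational independence, $\gamma'$ is null-homologous in $\pi^{-1}(U')$. This
contradicts $\int_{\gamma'}\beta>0$.
\end{proof}

\subsection{Discussion}
\label{sec:discussion}
The bound on the number of multipliers on the unit circle is essential in Steps
1 and 2 of the proof of Theorem \ref{thm:main}. It allows us to find periods in
which all orbits with a given mean index occupy just two adjacent degrees. With
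six such multipliers, this is no longer possible in general.

For instance, consider two fixed points with angles
$(\lambda_1,\lambda_2,\lambda_3)$ and $(-\lambda_1,-\lambda_2,-\lambda_3)$,
where $\sum\lambda_j=0$, together with two hyperbolic points, and assume that
all four have mean index zero. By \eqref{eq:index}, their indices are
$1,0,0,-1$ in every period. In this case the next term of $\deq$ enters the
equation for the coefficient of $u^j$ in Step 3, and Lemma \ref{lem:trivial}
says nothing about that term. We do not know whether such a configuration can
occur for a map of an aspherical manifold with finitely many periodic points.

Asphericity enters in two ways. The vanishing of $c_1$ on spheres separates
orbits with different mean indices. The vanishing of $\omega$ on spheres makes
the Novikov ring in Lemma \ref{lem:range} independent of the size of the flux.
This is what gives invertibility of the differential over $\Z$, rather than
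merely over each field, and Lemma \ref{lem:trivial} depends on it.

\end{document}
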